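\documentclass[10pt,journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Ps}{\mathbf{\Psi}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\Xim}{\mathbf{\Xi}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\Pim}{\mathbf{\Pi}}
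\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Minimum Pilot Length for Covariance-Aided CSI Acquisition in Massive MIMO:\\ A Characterization up to $\frac12\log_2 M$ Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the uplink of a massive multiple-input multiple-output (MIMO) system, rank-deficient spatial covariance matrices allow a base station with $M$ antennas to identify the channels of $K$ users from fewer than $K$ pilot symbols. We determine the minimum pilot length $L^\star$ for arbitrary covariance matrices up to a logarithmic term. Let $\rho$ be the largest number of channel dimensions that the users place in a subspace of the antenna space, divided by the dimension of that subspace. We prove that $\rho\le L^\star\le\rho+\frac12\log_2M$. The best previous additive term was linear in $M$. The upper bound is achieved by random phase-shift pilots, which do not depend on the covariance matrices. It is exactly tight for these pilots, and there are covariance matrices for which every pilot design needs $\rho+\frac14\log_2M$ symbols. We also characterize the error floor of shorter pilots and treat frequency-selective channels. Finally, at any signal-to-noise ratio and without any rank assumption, random phase-shift pilots with $\lceil\frac12\log_2M\rceil$ extra symbols collect as much information about the channels as the best pilot design, up to a constant independent of the channel statistics.
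\end{abstract}

\section{Introduction}

\noindent A massive multiple-input multiple-output (MIMO) base station (BS) must acquire the channel state information (CSI) of many users in every coherence block, and the symbols spent on this task are lost for data. Orthogonal pilots cost one symbol per user. If the spatial covariance matrices are rank-deficient and known at the BS, part of the user separation can be done in space and shorter pilots suffice \cite{Yin13,Adh13,You15}. The basic question about such covariance-aided CSI acquisition is how short the pilots can be.

Tomasi and Guillaud \cite{Tom16} posed this question for $M$ antennas and $K$ users with arbitrary covariance matrices of ranks $r_k$. They showed that the minimum length $L^\star$ that makes all channels identifiable satisfies $\sum_kr_k/M\le L^\star\le K$, and they solved the cases of orthogonal and of identical covariance subspaces. Decurninge, Ord\'o\~nez, and Guillaud \cite{Dec19} approached the intermediate cases through deterministic equivalents of the estimation mean-square error (MSE). They name identifiability under general covariance matrices as the main obstacle. Their result for deterministic covariance matrices rests on a spectral hypothesis, which they verify by assuming either summable signal-to-noise ratios (SNRs) or a strong form of identifiability.

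The same linear-algebraic problem appears in other fields, where the natural threshold is a subspace density $\rho$ (Definition~\ref{def:load} below). If all ranks equal one, the matroid partition theorem \cite{Edm65} gives $L^\star=\lceil\rho\rceil$. For general ranks, $\lceil\rho\rceil$ is the answer to a relaxed problem in which the pilot symbols do not commute \cite{FR04}, and rank and noncommutative rank can differ by a factor close to two \cite{DM18}. In coding theory, $\rho$ is the threshold of a local coordinate-wise linear property \cite{LMS25,BCDZ25}. The strongest general result known to us is that of Goyal, Guruswami, Sun, and Wootters \cite[Thm.~1.2]{GGSW26}. It is stated for random Reed--Solomon codes over large finite fields and, in our notation, requires $L\ge\rho+2M$. For a massive array this is typically more than the $K$ symbols of orthogonal pilots.

This paper replaces the linear term by a logarithmic one and shows that the logarithm is necessary. The contributions are the following.
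\begin{itemize}
\item For all $K$, $M$ and all covariance matrices, we prove that
\[
\rho\le L^\star\le\rho+\tfrac12\log_2M .
\]
With $256$ antennas, this determines $L^\star$ to within four symbols for any number of users. The upper bound is achieved by random phase-shift pilots. We also characterize the error floor of shorter pilots and extend the bound to frequency-selective channels.
\item We show that $\frac12\log_2M$ is the exact worst-case gap for phase-shift pilots when $M$ is a power of two. For unrestricted pilots the gap can be at least $\frac14\log_2M$, so its worst-case order is $\log M$.
\item We extend the result to finite SNR and to covariance matrices of any rank. The fixed point equation of \cite{Dec19} bounds the performance of every pilot design. With $\frac12\log_2M$ extra symbols, random phase-shift pilots attain this bound up to a constant that does not depend on the covariance matrices or the SNRs.
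\end{itemize}

The proof counts the zeros of a Wronskian determinant, as in the construction of subspace designs by Guruswami and Kopparty \cite{GK16}. The new step is to differentiate with respect to the users' phase shifts instead of the polynomial variable. Each derivative then destroys only the constraints of the users that it involves. Few users are involved, because the derivatives can be indexed by a lower set \cite{Wal05}. The latter idea is known as rank concentration in polynomial identity testing \cite{ASS13,FSS14}.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:length} states the results on the pilot length, and Section~\ref{sec:snr} those at finite SNR. Section~\ref{sec:num} evaluates the bounds on examples. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Channel Model}

\noindent A BS with $M$ antennas serves $K$ single-antenna users. The channel of user $k$ is
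\begin{equation}
\h_k=\Ps_k^{1/2}\boldsymbol\eta_k,\qquad k=1,\dots,K,
\end{equation}
where the vectors $\boldsymbol\eta_k\sim\mathcal{CN}(\mathbf0,\I_M)$ are independent. The positive semidefinite matrices $\Ps_k$ are arbitrary and known at the BS. They absorb the transmit power, the pathloss and the noise variance, so $\Ps_k=\mathsf{snr}_k\mathbf\Sigma_k$ in the notation of \cite{Dec19}. Let $\cU_k\subseteq\CC^M$ be the range of $\Ps_k$, let $r_k=\dim\cU_k$, and let $\U_k\in\CC^{M\times r_k}$ contain an orthonormal basis of $\cU_k$. We write $N=\sum_kr_k$ and assume $N\ge1$.

\subsection{CSI Acquisition Model}

\noindent User $k$ sends the pilot $\p_k=(p_k(0),\dots,p_k(L-1))^{\mathrm T}$ with $\|\p_k\|^2\le L$, and $\P=(\p_1,\dots,\p_K)$. The BS observes
\begin{equation}\label{eq:obs}
\mathbf y=\sum_{k=1}^K\p_k\otimes\h_k+\mathbf n,\qquad \mathbf n\sim\mathcal{CN}(\mathbf0,\I_{LM}).
\end{equation}
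For matrices $\A_1,\dots,\A_K$ with a common number of rows, define
\begin{equation}
\Z(\P,\{\A_k\})=(\p_1\otimes\A_1,\dots,\p_K\otimes\A_K).
\end{equation}
Let $\Ps=\diag(\Ps_1,\dots,\Ps_K)$ and
\begin{equation}
\J(\P)=\I_{KM}+\Z(\P,\{\Ps_k^{1/2}\})^\dagger\,\Z(\P,\{\Ps_k^{1/2}\}).
\end{equation}
The error covariance matrix of the minimum MSE estimator and the mutual information between $\mathbf y$ and the channels are, respectively,
\begin{equation}
\C(\P)=\Ps^{1/2}\J(\P)^{-1}\Ps^{1/2},\qquad \mathcal I(\P)=\log\det\J(\P).
\end{equation}

\begin{definition}[Phase-shift pilots]
For $\x\in\CC^K$, let $\P(\x)$ be the pilot set with $p_k(t)=x_k^{\,t}$, $t=0,\dots,L-1$. We call it a phase-shift pilot set if $|x_k|=1$ for all $k$. Random phase-shift pilots have $x_1,\dots,x_K$ independent and uniform on the unit circle.
\end{definition}

On equispaced subcarriers, such pilots are time shifts of one base sequence; see \cite{You16} for their use in massive MIMO.

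\subsection{CSI Identifiability}

\noindent A pilot set \emph{identifies} the channels if the map $(\h_k)\mapsto\sum_k\p_k\otimes\h_k$ is injective on $\bigoplus_k\cU_k$, that is, if $\rank\Z(\P,\{\U_k\})=N$. We denote by $L^\star$ the minimum length of an identifying pilot set, and by $L^\star_{\mathsf{ps}}$ the minimum among phase-shift pilot sets.

The rank also measures pilot contamination. Let $\Ps^{\#}$ be the pseudo-inverse of $\Ps$. If all $\Ps_k$ are multiplied by a factor that tends to infinity, the normalized MSE satisfies
\begin{equation}\label{eq:floor}
\tr\big(\Ps^{\#}\C(\P)\big)\longrightarrow N-\rank\Z(\P,\{\U_k\}).
\end{equation}
Hence identifiability is equivalent to the absence of an error floor.

\begin{definition}[Spatial load]\label{def:load}
With $\cW$ ranging over the subspaces of $\CC^M$ and $\ell\in\mathbb R$, define
\begin{align}
\rho&=\max_{\cW\ne\{\mathbf0\}}\frac{\sum_k\dim(\cU_k\cap\cW)}{\dim\cW},\\
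R(\ell)&=\min_{\cW}\Big\{\ell\dim\cW+\sum_k\dim\big((\cU_k+\cW)/\cW\big)\Big\}.
\end{align}
We call $\rho$ the spatial load of the family $\{\cU_k\}$.
\end{definition}

The function $R$ is nondecreasing, $R(\ell)\le N$, and $R(\ell)=N$ if and only if $\ell\ge\rho$. For integer $L$, $R(L)$ is the noncommutative rank of $\Z(\P,\{\U_k\})$ with the pilot symbols as variables \cite{FR04}. Thus $\lceil\rho\rceil$ can be computed from rational data in deterministic polynomial time \cite{GGOW20}. Our proofs do not use this fact.

\begin{lemma}\label{lem:converse}
Every pilot set of length $L$ satisfies $\rank\Z(\P,\{\U_k\})\le R(L)$. In particular, $L^\star\ge\rho$. Moreover,
\begin{equation}\label{eq:rho_bounds}
\frac NM\le\rho\le\Big\|\sum_k\U_k\U_k^\dagger\Big\|.
\end{equation}
\end{lemma}
\begin{proof}
The pilot map sends $\bigoplus_k(\cU_k\cap\cW)$ into $\CC^L\otimes\cW$, which gives the rank bound. The lower bound in \eqref{eq:rho_bounds} is the choice $\cW=\CC^M$. The upper bound follows by summing $\dim(\cU_k\cap\cW)\le\tr(\Pim\U_k\U_k^\dagger)$ over $k$, where $\Pim$ is the orthogonal projector onto $\cW$.
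\end{proof}

\section{Pilot Length Analysis of Covariance-Aided CSI Acquisition}\label{sec:length}

\noindent From now on we write
\begin{equation}
g=\tfrac12\log_2M .
\end{equation}
Table~\ref{tab:summary} collects the bounds. None of them is asymptotic.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
& \textbf{Quantity} & \textbf{Every pilot design} & \textbf{Random phase-shift pilots}\\
\midrule
Thm.~\ref{thm:main} & length needed for identifiability & $\ge\rho$ & $\le\rho+g$\\
Thm.~\ref{thm:rank} & error floor at length $L$ & $\ge N-R(L)$ & $\le N-R(L-g)$\\
Thm.~\ref{thm:taps} & length needed with $D$ taps per user & $\ge\rho$ & $\le\rho+Dg$\\
Thm.~\ref{thm:snr} & mutual information at length $L$ & $\le\Phi(L)$ & $\ge\Phi(L-g)-\text{constant}$\\
\bottomrule
\end{tabular}
\caption{Converse and achievability bounds for arbitrary covariance matrices.}
\label{tab:summary}
\end{table}

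\subsection{Minimum Pilot Length}

\begin{theorem}\label{thm:main}
For all $K$, $M$ and all subspaces $\cU_1,\dots,\cU_K\subseteq\CC^M$ with $N\ge1$,
\begin{equation}
\rho\;\le\;L^\star\;\le\;L^\star_{\mathsf{ps}}\;\le\;\rho+\tfrac12\log_2M .
\end{equation}
If $L\ge\lfloor\rho+g\rfloor$, random phase-shift pilots of length $L$ identify the channels with probability one. So do pilots with i.i.d.\ uniform phases, and so does almost every $\P\in\CC^{L\times K}$.
\end{theorem}
\noindent\emph{Proof.} If all phase-shift pilot sets of length $L$ fail, the unidentified channels form a vector polynomial of low degree that passes through the subspaces $\cU_k$. A generalized Wronskian of this polynomial exhibits a subspace of load at least $L+1-g$. See Appendix~\ref{app:main}.
\medskip

For $M\le3$ the theorem gives $L^\star=\lceil\rho\rceil$. In general, adapting the pilots to the covariance matrices saves at most $g$ symbols over random pilots, for which the users need to be told only the length. Finite phase resolution suffices. If the $x_k$ are independent uniform $Q$-th roots of unity, the failure probability is at most $N(L-1)/Q$.

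By \eqref{eq:rho_bounds}, the condition $\|\sum_k\U_k\U_k^\dagger\|\le L-g$ implies identifiability. Thus the pilot length assumption of \cite[Assumption~3]{Dec19}, which asks that $\|\sum_k\U_k\U_k^\dagger\|\le\nu L$ with $\nu<1$, implies identifiability as soon as $(1-\nu)L\ge g$.

\subsection{Error Floor of Shorter Pilots}

\noindent When the pilots are too short, the same shift by $g$ symbols describes how many channel dimensions remain contaminated.

\begin{theorem}\label{thm:rank}
For every $L\ge1$, random phase-shift pilots of length $L$ satisfy, with probability one,
\begin{equation}
R(L-g)\le\rank\Z(\P,\{\U_k\})\le R(L).
\end{equation}
Consequently, the smallest error floor \eqref{eq:floor} over all pilot sets of length $L$ lies between $N-R(L)$ and $N-R(L-g)$.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:rank}.

\subsection{Necessity of the Logarithmic Term}

\begin{theorem}\label{thm:tight}
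Let $n\ge1$ be an integer.
\begin{itemize}
\item[\emph{\textbf{(a)}}] There is a family with $M=2^n$, $K=3n$ and $\rho=3n/2$ for which
\[
L^\star_{\mathsf{ps}}=2n=\rho+\tfrac12\log_2M .
\]
\item[\emph{\textbf{(b)}}] For every integer $m\ge1$ there is a family with $K=nm+1$ and $\rho=1+n/m$ for which $L^\star\ge n+1$. For $m=2$ it has $M=\frac1{n+2}\binom{2n+2}{n+1}\le4^n$, and therefore
\[
L^\star\ge\rho+\tfrac14\log_2M .
\]
\end{itemize}
In both cases $\sum_k\U_k\U_k^\dagger=\rho\I_M$.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:tight}.
\medskip

Taking $m$ large in \textbf{(b)} makes $\rho$ arbitrarily close to one while $L^\star\ge n+1$. Hence no function of the load alone bounds $L^\star$. It also follows that, without a restriction on $M$, the inequality $\|\sum_k\U_k\U_k^\dagger\|\le\nu L$ does not imply identifiability for any $\nu>0$.

\subsection{Frequency-Selective Channels}

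\noindent Suppose that the pilots occupy $L$ equispaced subcarriers and that each user has at most $D$ channel taps. Number all taps $i=1,\dots,T$, and let $k(i)$ be the user that owns tap $i$. Its gain $\h_i$ lies in a known subspace $\cU_i\subseteq\CC^M$. Its known delay rotates the phase by a factor $\zeta_i$, with $|\zeta_i|=1$, from one subcarrier to the next. Taps of the same user have distinct $\zeta_i$. The noiseless observations are
\begin{equation}\label{eq:taps}
\sum_{i=1}^Tp_{k(i)}(t)\,\zeta_i^{\,t}\,\h_i,\qquad t=0,\dots,L-1 .
\end{equation}

\begin{theorem}\label{thm:taps}
Let $\rho$ be the spatial load of $\cU_1,\dots,\cU_T$. No pilot set of length $L<\rho$ identifies all taps from \eqref{eq:taps}. Random phase-shift pilots of length $L\ge\lfloor\rho+Dg\rfloor$ identify them with probability one.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:main}.

\section{Finite-SNR Analysis}\label{sec:snr}

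\noindent Physical covariance matrices are only approximately rank-deficient, and $\rho$ is not continuous in them. We now give a version of Theorem~\ref{thm:main} that does not refer to ranks. For real $\ell>0$, let $\Gam_\ell\succeq\mathbf0$ be a solution of
\begin{equation}\label{eq:fp}
\Gam_\ell=\sum_{k=1}^K\Xim_k(\ell),\qquad
\Xim_k(\ell)=\Ps_k^{1/2}\big(\I_M+\ell\,\Ps_k^{1/2}\S_\ell\Ps_k^{1/2}\big)^{-1}\Ps_k^{1/2},\qquad
\S_\ell=(\I_M+\Gam_\ell)^{-1}.
\end{equation}
A solution exists by Brouwer's theorem on $\{\mathbf0\preceq\Gam\preceq\sum_k\Ps_k\}$, and any solution may be used below. This is the fixed point equation of \cite[Thm.~2]{Dec19}, with the sum taken over all users. The matrix $\Xim_k(\ell)$ is the error covariance that it predicts for user $k$ with $\ell$ pilot symbols. Define also
\begin{equation}
\Phi(\ell)=\ell\log\det(\I_M+\Gam_\ell)+\sum_{k=1}^K\log\det(\I_M+\ell\,\S_\ell\Ps_k).
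\end{equation}

\begin{theorem}\label{thm:snr}
\leavevmode
\begin{itemize}
\item[\emph{\textbf{(a)}}] Every pilot set of length $L$ satisfies $\mathcal I(\P)\le\Phi(L)$.
\item[\emph{\textbf{(b)}}] Let $0<\ell\le L-g$ and $\delta>0$. There is a finite constant $\kappa=\kappa(K,M,L,\ell,\delta)$ with the following property. For all $\Ps_1,\dots,\Ps_K\succeq\mathbf0$, random phase-shift pilots of length $L$ satisfy, with probability at least $1-\delta$,
\begin{equation}
\C(\P)\preceq\kappa\diag\big(\Xim_1(\ell),\dots,\Xim_K(\ell)\big)
\qquad\text{and}\qquad
\mathcal I(\P)\ge\Phi(\ell)-\log\kappa .
\end{equation}
\end{itemize}
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:snr}.
\medskip

The bound is uniform over all SNRs, power imbalances, eigenvalue profiles and angles between subspaces. The constant $\kappa$ comes from a compactness argument and is not explicit. The theorem therefore controls how the error scales with the channel statistics, and it does not give a numerical SNR loss.

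A logarithmic margin between $\ell$ and $L$ is again necessary. Take the family of Theorem~\ref{thm:tight}.\textbf{(b)} with $\Ps_k=t\U_k\U_k^\dagger$, and let $\ell>\rho$. Then $\Xim_k(\ell)\preceq\ell^{-1}(1+\|\Gam_\ell\|)\U_k\U_k^\dagger$, so $\|\Gam_\ell\|\le\rho/(\ell-\rho)$ for all $t$. Yet $\|\C(\P)\|=t$ for every pilot set of length $n$.

The next corollary compares random phase-shift pilots directly with an arbitrary design. Let $\J_0=\I_{KM}+L\Ps$, which is the value of $\J$ for length $L$ in the absence of interference.

\begin{corollary}\label{cor:universal}
For $\delta>0$ there is a finite $\kappa'=\kappa'(K,M,L,\delta)$ such that the following holds for all $\{\Ps_k\}$ and every pilot set $\P'$ of length $L$. With probability at least $1-\delta$, random phase-shift pilots $\P$ of length $L+\lceil g\rceil$ satisfy
\begin{itemize}
\item[\emph{\textbf{(a)}}] $\mathcal I(\P)\ge\mathcal I(\P')-\log\kappa'$;
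\item[\emph{\textbf{(b)}}] if $\J(\P')^{-1}\preceq c\,\J_0^{-1}$, then $\J(\P)^{-1}\preceq\kappa'c^{KM}\J_0^{-1}$.
\end{itemize}
\end{corollary}
\noindent\emph{Proof.} See Appendix~\ref{app:cor}.
\medskip

By \textbf{(b)}, whenever some design keeps the error covariance within a bounded factor of the interference-free one, so do random phase-shift pilots that are $\lceil g\rceil$ symbols longer.

\section{Numerical Evaluation}\label{sec:num}

\noindent We evaluate the bounds on three covariance models for which no simulation is needed.

\emph{Independent Wishart matrices.} This is the maximum entropy model of \cite{Dec19}, and here $L^\star=\lceil N/M\rceil$ almost surely. To see this, assign to the users consecutive blocks of $r_k$ coordinate vectors, cyclically modulo $M$. Each coordinate is used at most $\lceil N/M\rceil$ times, so distinct phase shifts of that length identify the channels. A maximal minor is therefore a nonzero polynomial in the entries of the subspace bases, and it is nonzero almost surely. This model has no local overload. In contrast, if $K'$ users see one common scatterer, then $L^\star\ge\rho\ge K'$, however small $N/M$ is.

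\emph{Pairwise shared scatterers.} Let each pair of users share one scatterer, and let the $\binom K2$ steering vectors be linearly independent. Two pilot symbols with distinct phase shifts identify all channels, so $L^\star=\rho=2$. Any two users have intersecting subspaces and cannot share a pilot. Reuse of orthogonal pilots therefore needs $L=K$. For $M=256$ and $K=23$, this is $23$ symbols instead of $2$.

\emph{Extremal subspaces.} Table~\ref{tab:extremal} lists the family of Theorem~\ref{thm:tight}.\textbf{(b)} for $m=2$. For $M=2,5,14,42$, the upper bound of Theorem~\ref{thm:main} equals the minimum length over all pilot designs.

\begin{table}[t]
\centering
\begin{tabular}{lcccccc}
\toprule
Users $K$ & 3 & 5 & 7 & 9 & 11 & 13\\
Antennas $M$ & 2 & 5 & 14 & 42 & 132 & 429\\
Load $\rho$ & 1.5 & 2 & 2.5 & 3 & 3.5 & 4\\
\midrule
Lower bound on $L^\star$ (Thm.~\ref{thm:tight}) & 2 & 3 & 4 & 5 & 6 & 7\\
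Upper bound on $L^\star$ (Thm.~\ref{thm:main}) & 2 & 3 & 4 & 5 & 7 & 8\\
\bottomrule
\end{tabular}
\caption{Pilot lengths for the extremal family.}
\label{tab:extremal}
\end{table}

\section{Conclusions}

\noindent For arbitrary covariance matrices, the minimum training overhead of covariance-aided CSI acquisition equals the spatial load up to $\frac12\log_2M$ symbols, and random phase-shift pilots achieve this bound. A logarithmic gap is unavoidable. The same number of extra symbols makes these pilots match any design in error floor and, up to a constant, in mutual information at every SNR. Two questions remain open. The worst-case coefficient of $\log_2M$ for unrestricted pilots is only known to lie between $\frac14$ and $\frac12$. We also do not know whether some pilots of length $\ell+O(\log M)$ satisfy the error covariance bound of Theorem~\ref{thm:snr}.\textbf{(b)} with $\kappa$ polynomial in the dimensions.

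\appendices

\section{Preliminary Results}\label{app:pre}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $\mathbb F$ be a field, let $y_1,\dots,y_T\in\mathbb F$ be distinct, and let $\cU_1,\dots,\cU_T$ be subspaces of $\mathbb F^M$. The following are equivalent:
\begin{itemize}
\item[(i)] there are $\h_i\in\cU_i$, not all zero, with $\sum_iy_i^t\h_i=\mathbf0$ for $t=0,\dots,L-1$;
\item[(ii)] there is a nonzero $\s\in\mathbb F^M[z]$ of degree at most $T-L-1$ with $\s(y_i)\in\cU_i$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lagrange interpolation, $(\h_i)\mapsto\s(z)=\sum_i\h_i\prod_{j\ne i}(z-y_j)$ is a linear bijection from $\bigoplus_i\cU_i$ onto the polynomials of degree at most $T-1$ with $\s(y_i)\in\cU_i$ for all $i$. As a formal series in $z^{-1}$,
\[
\frac{\s(z)}{\prod_j(z-y_j)}=\sum_i\frac{\h_i}{z-y_i}=\sum_{t\ge0}z^{-t-1}\sum_iy_i^t\h_i .
\]
The first $L$ coefficients vanish exactly when $\deg\s\le T-L-1$.
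\end{proof}

Let $\mathbb N=\{0,1,\dots\}$. A set $\Delta\subset\mathbb N^K$ is a \emph{lower set} if $\alpha\in\Delta$ and $\beta\le\alpha$ coordinatewise imply $\beta\in\Delta$. We write $\partial^\alpha=\prod_k(\partial/\partial x_k)^{\alpha_k}$. The next two lemmas are known (see \cite{Wal05} and, for the hypercube case of the second, \cite{Har64}), and we include their short proofs.

\begin{lemma}[Wronskians on lower sets]\label{lem:wronsk}
Let $\mathbb F$ be a field of characteristic zero, and let $\mathbf f\in\mathbb F^w[x_1,\dots,x_K]$ have coefficients that span $\mathbb F^w$. There is a lower set $\Delta$ with $|\Delta|=w$ such that $\det(\partial^\alpha\mathbf f)_{\alpha\in\Delta}\ne0$.
\end{lemma}
\begin{proof}
By Taylor's formula, $(\partial^\beta\mathbf f)(\mathbf0)=\sum_\gamma\frac{(-\x)^\gamma}{\gamma!}\partial^{\beta+\gamma}\mathbf f(\x)$. Hence the derivatives of $\mathbf f$ span $\mathbb F(\x)^w$ over $\mathbb F(\x)$. Let $\prec$ be the graded lexicographic order on $\mathbb N^K$. Let $\Delta$ be the set of $\alpha$ for which $\partial^\alpha\mathbf f$ is not in the $\mathbb F(\x)$-span of $\{\partial^\beta\mathbf f:\beta\prec\alpha\}$. The derivatives indexed by $\Delta$ form a basis.

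If $\alpha\notin\Delta$, then $\partial^\alpha\mathbf f=\sum_{\beta\prec\alpha}c_\beta\partial^\beta\mathbf f$ with $c_\beta\in\mathbb F(\x)$. Differentiating with respect to $x_k$ expresses $\partial^{\alpha+e_k}\mathbf f$ through derivatives of indices $\beta$ and $\beta+e_k$, all of which precede $\alpha+e_k$. Thus $\alpha+e_k\notin\Delta$, and $\Delta$ is a lower set.
\end{proof}

\begin{lemma}[Supports in a lower set]\label{lem:support}
Let $\Delta\subset\mathbb N^K$ be a lower set with $w\ge1$ elements, and let $n_k=|\{\alpha\in\Delta:\alpha_k>0\}|$. Then $\sum_kn_k\le\frac w2\log_2w$.
\end{lemma}
\begin{proof}
Let $\alpha$ be uniform on $\Delta$. Given all other coordinates $\alpha_{-k}$, the coordinate $\alpha_k$ is uniform on $\{0,\dots,q-1\}$ for some integer $q\ge1$. Since $1-1/q\le\frac12\log_2q$ for every such $q$, we get $n_k/w\le\frac12H(\alpha_k\mid\alpha_{-k})$, where $H$ is the entropy in bits. Finally,
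\[
\sum_kH(\alpha_k\mid\alpha_{-k})\le\sum_kH(\alpha_k\mid\alpha_1,\dots,\alpha_{k-1})=\log_2w.\qedhere
\]
\end{proof}

The following proposition is the core of the paper. It is stated for the tap model \eqref{eq:taps}. Flat fading is the case $D=1$, $T=K$, $k(i)=i$, $\zeta_i=1$.

\begin{proposition}\label{prop:key}
Let $\s\in\CC^M[z,x_1,\dots,x_K]$ be nonzero, of degree at most $e$ in $z$, and such that
\begin{equation}\label{eq:constraint}
\s(\zeta_ix_{k(i)},\x)\in\cU_i\qquad\text{for all }\x\in\CC^K\text{ and }i=1,\dots,T .
\end{equation}
Then there is a subspace $\cW\subseteq\CC^M$ of dimension $w\ge1$ with
\begin{equation}\label{eq:key}
\sum_{i=1}^T\dim(\cU_i\cap\cW)\ge w\Big(T-e-\frac D2\log_2w\Big).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the subspace.} Condition \eqref{eq:constraint} says that every coefficient of the polynomial $\s(\zeta_ix_{k(i)},\x)$ lies in $\cU_i$. The substitution $z=\zeta_ix_{k(i)}$ preserves total degree, so each homogeneous component of $\s$ satisfies the hypotheses separately. We may therefore assume that $\s$ is homogeneous of some total degree $d$:
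\[
\s(z,\x)=\sum_\beta z^{d-|\beta|}\x^\beta\,\mathbf v_\beta,\qquad\mathbf v_\beta\in\CC^M .
\]
Let $\cW$ be the span of the $\mathbf v_\beta$, and identify it with $\CC^w$.

\emph{Step 2: the determinant.} View $\s$ as a polynomial in $\x$ over the field $\CC(z)$. Its coefficients $z^{d-|\beta|}\mathbf v_\beta$ span $\CC(z)^w$. Lemma~\ref{lem:wronsk} gives a lower set $\Delta$ of size $w$ such that
\[
F(z,\x)=\det\big(\partial^\alpha\s(z,\x)\big)_{\alpha\in\Delta}\ne0 ,
\]
where the derivatives act only on $\x$. Each column has degree at most $e$ in $z$, so $\deg_zF\le we$.

\emph{Step 3: the zeros.} Fix a tap $i$ and let $k=k(i)$. If $\alpha_k=0$, then $\partial^\alpha$ commutes with the substitution $z=\zeta_ix_k$. Differentiating \eqref{eq:constraint} gives
\[
(\partial^\alpha\s)(\zeta_ix_k,\x)\in\cU_i\cap\cW\qquad\text{for all }\x .
\]
This applies to all but $n_k$ of the columns, with $n_k$ as in Lemma~\ref{lem:support}. At $z=\zeta_ix_k$, the matrix in Step~2 therefore has rank at most $\dim(\cU_i\cap\cW)+n_k$ over $\CC(\x)$.

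If a square matrix over $\mathbb F[z]$ has corank $\nu$ at $z=a\in\mathbb F$, then $(z-a)^\nu$ divides its determinant, because column operations over $\mathbb F$ make $\nu$ columns vanish at $a$. Hence $F$, as a polynomial in $z$ over $\CC(\x)$, vanishes at $\zeta_ix_k$ to order at least $w-\dim(\cU_i\cap\cW)-n_k$.

The $T$ points $\zeta_ix_{k(i)}$ are distinct elements of $\CC(\x)$. Counting the zeros of $F$ gives
\[
Tw-\sum_i\dim(\cU_i\cap\cW)-\sum_in_{k(i)}\le we .
\]
Each user owns at most $D$ taps, so Lemma~\ref{lem:support} yields $\sum_in_{k(i)}\le\frac{Dw}2\log_2w$. This proves \eqref{eq:key}.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:taps}}\label{app:main}

The lower bounds follow from Lemma~\ref{lem:converse}. In the tap model, regard tap $i$ as a user with pilot $p_{k(i)}(t)\zeta_i^t$.

For the upper bounds, let $L\ge\lfloor\rho+Dg\rfloor$. With pilots $\P(\x)$, the observations \eqref{eq:taps} are $\sum_iy_i^t\h_i$, where $y_i=\zeta_ix_{k(i)}$. Suppose that this linear map is not injective over the field $\CC(\x)$. Apply Lemma~\ref{lem:interp} over $\CC(\x)$ and clear denominators. We obtain a nonzero polynomial $\s(z,\x)$ that satisfies \eqref{eq:constraint} with $e=T-L-1$. Proposition~\ref{prop:key} then gives
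\[
\rho\ge L+1-\frac D2\log_2w\ge L+1-Dg ,
\]
which contradicts $L+1>\rho+Dg$.

Hence the matrix of the map has a minor of order $N$ that is a nonzero polynomial in $\x$. Such a polynomial is nonzero almost everywhere on the torus $|x_1|=\dots=|x_K|=1$. Its degree is at most $N(L-1)$, so the Schwartz--Zippel lemma gives the bound for roots of unity. The same minor is a nonzero polynomial in the entries of an unrestricted $\P$. It is therefore nonzero almost everywhere, both on $\CC^{L\times K}$ and on the torus of unit-modulus pilot matrices. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:rank}}\label{app:rank}

The upper bound is Lemma~\ref{lem:converse}. Fix $L$ and $g$, and put $\ell=L-g$. We prove that the rank is almost surely at least $R(\ell)$ for every family in a space of dimension at most $M$, by induction on this dimension. The claim is trivial if $N=0$. If $\rho\le\ell$, Theorem~\ref{thm:main} shows that the rank is $N\ge R(\ell)$.

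Otherwise, let $\cW$ attain $\rho$, and let $w=\dim\cW$. The family $\{\cU_k\cap\cW\}$ in $\cW$ has load $\rho$ and total dimension $\rho w$. By Theorem~\ref{thm:main}, it is almost surely identified at length $L'=\lfloor\rho+g\rfloor\ge L$. Deleting the last $L'-L$ symbols removes $(L'-L)w$ equations. The rank of this family at length $L$ is thus at least
\[
\rho w-(\rho+g-L)w=\ell w .
\]

The pilot map sends $\bigoplus_k(\cU_k\cap\cW)$ into $\CC^L\otimes\cW$. On the quotients it induces the pilot map of the family $\{(\cU_k+\cW)/\cW\}$. It is therefore block triangular, and its rank is at least the sum of the two ranks. By induction, there is a subspace $\cW'\supseteq\cW$ such that the rank of the quotient family is at least
\[
\ell\dim(\cW'/\cW)+\sum_k\dim\big((\cU_k+\cW')/\cW'\big).
\]
Adding $\ell w$ gives a value that is at least $R(\ell)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:tight}}\label{app:tight}

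Failure of identifiability is the vanishing of all minors of order $N$. If it holds for generic pilots in a polynomial family, it holds for all pilots in that family. Failure at one length implies failure at every shorter length.

\emph{Proof of} \textbf{(a)}. Let $\mathbf u_a=(\cos\frac{a\pi}3,\sin\frac{a\pi}3)^{\mathrm T}$ for $a=0,1,2$, so that $\sum_a\mathbf u_a\mathbf u_a^\dagger=\frac32\I_2$. Identify $\CC^M$ with $(\CC^2)^{\otimes n}$. Index the users by pairs $(i,a)$ with $1\le i\le n$, and put
\[
\cU_{i,a}=(\CC^2)^{\otimes(i-1)}\otimes\CC\mathbf u_a\otimes(\CC^2)^{\otimes(n-i)} .
\]
The projectors onto these subspaces sum to $\frac{3n}2\I_M$, so $\rho=3n/2$ by \eqref{eq:rho_bounds}.

Take distinct $x_{i,a}$. For each $i$ there is a nonzero $\s_i\in\CC^2[z]$ of degree at most one with $\s_i(x_{i,a})\in\CC\mathbf u_a$ for $a=0,1,2$, since these are three linear conditions on four unknowns. The polynomial $\s=\s_1\otimes\dots\otimes\s_n$ is nonzero, has degree at most $n$, and satisfies $\s(x_{i,a})\in\cU_{i,a}$. By Lemma~\ref{lem:interp}, phase-shift pilots of length $K-n-1=2n-1$ fail. Theorem~\ref{thm:main} gives $L^\star_{\mathsf{ps}}\le2n$.

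\emph{Proof of} \textbf{(b)}. We use Schur--Weyl duality, the branching rule and the hook length formula for the irreducible representations $V_\lambda$ of the symmetric groups \cite[Lectures 4 and 6]{FH91}. Subspace families of this type also appear in frame theory \cite{FIJM}.

Let $K=nm+1$. Let $\lambda=(m,\dots,m)$ have $n$ rows, and let $\mu=(m,\dots,m,1)$ have $n+1$ rows. Regard $\p_1,\dots,\p_K\in\CC^n$ as variables. Let $\mathcal F_k$ be the space of $\mathrm{SL}_n$-invariant multilinear forms in the $nm$ vectors $(\p_j)_{j\ne k}$. By Schur--Weyl duality, $\mathcal F_k\cong V_\lambda$ as a representation of the stabilizer of $k$ in $\mathfrak S_K$.

The space $\bigoplus_k\mathcal F_k$ is the induced representation of $\mathfrak S_K$. By the branching rule it contains a copy $\mathcal V$ of $V_\mu$. The map
\[
(f_1,\dots,f_K)\longmapsto\sum_k\p_kf_k
\]
is $\mathfrak S_K$-equivariant, and its values are $\CC^n$-valued multilinear forms in $\p_1,\dots,\p_K$. By Schur--Weyl duality, the space of these forms contains only representations with at most $n$ rows. Since $\mu$ has $n+1$ rows, the map vanishes on $\mathcal V$.

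Take the dual space $\mathcal V^*$, with an invariant inner product, as the antenna space $\CC^M$. Let $\cU_k$ consist of the functionals that factor through the coordinate projection $\mathcal V\to\mathcal F_k$. This projection is nonzero, because $\mathfrak S_K$ permutes the coordinates transitively. It is onto, because $\mathcal F_k$ is irreducible. Hence $r_k=\dim V_\lambda$.

For a pilot set $\P$ of length $n$, let $\h_k\in\cU_k$ be the functional $f\mapsto f_k(\P)$. Then $\sum_k\p_k\otimes\h_k=\mathbf0$, and the $\h_k$ are nonzero for generic $\P$. Thus no pilot set of length $n$ identifies the channels.

The group permutes the $\cU_k$, so $\sum_k\U_k\U_k^\dagger$ is a multiple of the identity by Schur's lemma. By \eqref{eq:rho_bounds}, this multiple is $\rho=N/M$. The hook lengths of $\lambda$ and $\mu$ differ only in the first column, so
\[
\rho=\frac{K\dim V_\lambda}{\dim V_\mu}=\frac{(m+n)(m+n-1)\cdots(m+1)}{(m+n-1)(m+n-2)\cdots m}=1+\frac nm .
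\]
For $m=2$, the hook length formula gives $M=\frac1{n+2}\binom{2n+2}{n+1}\le4^n$. Therefore $L^\star-\rho\ge n/2\ge\frac14\log_2M$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:snr}}\label{app:snr}

\emph{Proof of} \textbf{(a)}. Let $\Z=\Z(\P,\{\Ps_k^{1/2}\})$ and $\S=\S_L\preceq\I_M$. Then
\begin{align*}
\det\J(\P)=\det(\I_{LM}+\Z\Z^\dagger)
&\le\det(\I_L\otimes\S^{-1}+\Z\Z^\dagger)\\
&=(\det\S)^{-L}\det\big(\I_{KM}+\Z^\dagger(\I_L\otimes\S)\Z\big)\\
&\le(\det\S)^{-L}\prod_k\det\big(\I_M+\|\p_k\|^2\,\Ps_k^{1/2}\S\Ps_k^{1/2}\big),
\end{align*}
where the last step is Fischer's inequality. Since $\|\p_k\|^2\le L$, the logarithm of the right-hand side is at most $\Phi(L)$.

\emph{Proof of} \textbf{(b)}. We rescale the problem so that its parameters lie in a compact set, and we apply Theorems~\ref{thm:main} and \ref{thm:rank} at the limit points. The rescaling is analogous to operator scaling \cite{GGOW20}.

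\emph{Step 1: rescaling.} After a unitary change of antenna coordinates, $\S=\S_\ell=\diag(s_1,\dots,s_M)$ with $0<s_1\le\dots\le s_M\le1$. Define
\[
\B_k=\big(\I_M+\ell\,\Ps_k^{1/2}\S\Ps_k^{1/2}\big)^{-1},\qquad
\A_k=\sqrt\ell\,\S^{1/2}\Ps_k^{1/2}\B_k^{1/2}.
\]
These definitions and \eqref{eq:fp} give
\begin{equation}\label{eq:compact}
\B_k=\I_M-\A_k^\dagger\A_k\succeq\mathbf0,\qquad
\sum_k\A_k\A_k^\dagger=\ell\,\S^{1/2}\Gam_\ell\S^{1/2}=\ell(\I_M-\S).
\end{equation}
Let $\mathcal X$ be the set of all pairs $(\{\A_k\},\S)$ with $\|\A_k\|\le1$, $\S$ diagonal with $0\le s_1\le\dots\le s_M\le1$, and $\sum_k\A_k\A_k^\dagger=\ell(\I_M-\S)$. This set is compact and does not depend on $\{\Ps_k\}$. For a point of $\mathcal X$, define $\B_k$ by \eqref{eq:compact}, let $\B=\diag(\B_1,\dots,\B_K)$, and put
\[
\Y(\x)=\begin{pmatrix}\B^{1/2}\\ \ell^{-1/2}\Z(\P(\x),\{\A_k\})\end{pmatrix},\qquad
\Om=\diag\big(\I_{KM},\ \I_L\otimes\S^{-1}\big)\succeq\I ,
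\]
where $\Om$ is defined when $s_1>0$. At the point that comes from $\{\Ps_k\}$ we have $\B^{1/2}\J\B^{1/2}=\Y^\dagger\Om\Y$. Consequently,
\[
\C\preceq\frac{\diag\big(\Xim_1(\ell),\dots,\Xim_K(\ell)\big)}{\lambda_{\min}(\Y^\dagger\Y)},\qquad
e^{\mathcal I-\Phi(\ell)}=(\det\S)^\ell\det(\Y^\dagger\Om\Y),
\]
the first whenever $\Y$ has full column rank. Let $G(\x)$ be the smaller of $\lambda_{\min}(\Y^\dagger\Y)$ and $(\det\S)^\ell\det(\Y^\dagger\Om\Y)$. It suffices to find $\kappa$ such that $\Pr(G<1/\kappa)\le\delta$ at every point of $\mathcal X$ with $s_1>0$.

Suppose that no such $\kappa$ exists. Then there is a convergent sequence of such points, indexed by $n\to\infty$, with $\Pr(G_n<1/n)>\delta$. From now on, symbols without the index $n$ refer to the limit point. We show that $\liminf_nG_n(\x)>0$ for almost every $\x$ on the torus. Dominated convergence then gives $\Pr(G_n<1/n)\to0$, which is a contradiction.

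\emph{Step 2: the smallest eigenvalue.} The matrix $\A_k$ is isometric on $\ker\B_k$. The orthogonal projector onto $\A_k(\ker\B_k)$ is therefore at most $\A_k\A_k^\dagger$ in the semidefinite order. By \eqref{eq:rho_bounds} and \eqref{eq:compact}, these subspaces have load at most $\ell\le L-g$. By Theorem~\ref{thm:main}, $\Z(\P(\x),\{\A_k\})$ is injective on $\ker\B$ for almost every $\x$. For such $\x$, $\Y(\x)$ has full column rank, and $\lambda_{\min}(\Y_n^\dagger\Y_n)$ has a positive limit.

\emph{Step 3: the determinant.} Let $j\ge0$ be the number of zero diagonal entries of $\S$. For $i\le j$, let $\A_k^{(i)}$ consist of the first $i$ rows of $\A_k$. Then $\sum_k\A_k^{(i)}\A_k^{(i)\dagger}=\ell\I_i$. Let $\cW\subseteq\CC^i$, and let $\Pim$ project orthogonally onto $\cW^\perp$. Since $\|\A_k^{(i)}\|\le1$,
\[
\sum_k\rank(\Pim\A_k^{(i)})\ge\sum_k\|\Pim\A_k^{(i)}\|_F^2=\ell(i-\dim\cW).
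\]
Hence the ranges of the $\A_k^{(i)}$ satisfy $R(\ell)\ge\ell i$. Apply Theorem~\ref{thm:rank} in dimension $i$, noting that $L-\frac12\log_2i\ge\ell$. For almost every $\x$ and all $i\le j$, the rows of $\Z(\P(\x),\{\A_k\})$ that belong to antennas $1,\dots,i$ have rank at least $\ell i$.

Fix such an $\x$ for which Step~2 also holds. Choose $KM$ linearly independent rows of $\Y(\x)$ greedily: first among the rows of the lower block that belong to antenna $1$, then antenna $2$, and so on up to antenna $j$, and finally among all remaining rows. If $m_i$ rows of antenna $i$ are chosen, then $m_1+\dots+m_i\ge\ell i$ for all $i\le j$.

Let $d_n$ be the minor of $\Y_n(\x)$ on the chosen rows. It converges to a nonzero limit. The Cauchy--Binet formula and $\Om_n\succeq\I$ give
\[
\det(\Y_n^\dagger\Om_n\Y_n)\ge|d_n|^2\prod_{i\le j}s_{i,n}^{-m_i}\ge|d_n|^2\prod_{i\le j}s_{i,n}^{-\ell}.
\]
The second inequality follows by summation by parts, because $\log(1/s_{i,n})$ is nonnegative and nonincreasing in $i$. Therefore
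\[
(\det\S_n)^\ell\det(\Y_n^\dagger\Om_n\Y_n)\ge|d_n|^2\prod_{i>j}s_{i,n}^{\ell},
\]
and the right-hand side has a positive limit. Together with Step~2, this shows that $\liminf_nG_n(\x)>0$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:universal}}\label{app:cor}

Let $L'=L+\lceil g\rceil$. Apply Theorem~\ref{thm:snr}.\textbf{(a)} to $\P'$, and apply Theorem~\ref{thm:snr}.\textbf{(b)} with length $L'$ and $\ell=L$. With probability at least $1-\delta$,
\[
\mathcal I(\P)\ge\Phi(L)-\log\kappa\ge\mathcal I(\P')-\log\kappa .
\]
For \textbf{(b)}, let $\mathbf X=\J_0^{-1/2}\J(\P)\J_0^{-1/2}$. The hypothesis and the previous inequality give $\det\mathbf X\ge\kappa^{-1}c^{-KM}$. The diagonal blocks of $\J(\P)$ are $\I_M+L'\Ps_k$, so $\tr\mathbf X\le KML'/L$. Hence
\[
\lambda_{\min}(\mathbf X)\ge\frac{\det\mathbf X}{(\tr\mathbf X)^{KM-1}}\ge\frac1{\kappa'c^{KM}},\qquad
\kappa'=\kappa\,(KML'/L)^{KM-1}.
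\]
Since $\kappa'\ge\kappa$, both claims follow. \hfill$\square$

\end{document}
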